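# Cut and deal: a short proof of certified EF1 with comparison queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamagata and Sumita proved that, for $n$ agents with the same monotone valuation on $m$ goods, an EF1 allocation with explicit witnesses can be found using $O(n\log n\log(m/n))$ comparison queries. We give a half-page proof from first principles. Running our algorithm twice also gives their additional $1/2$-TPS guarantee for additive valuations. The proof confines the factor $\log n$ to one replaceable component. In a separate section we replace it and obtain the optimal bound $O(n\log(m/n))$, closing the gap they left open.

## 1. Background and results

There are $n$ agents and a set $M$ of $m$ goods. We assume $m>n\ge2$, since otherwise no queries are needed. All agents have the same unknown valuation $u:2^M\to\mathbb R_{\ge0}$. It is *monotone*: $X\subseteq Y$ implies $u(X)\le u(Y)$.

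A *comparison query* names two sets $X,Y\subseteq M$, which may overlap. The answer is a true statement, either "$u(X)\le u(Y)$" or "$u(X)\ge u(Y)$". On a tie, an adversary chooses the answer and need not be consistent between queries.

We store bundles as lists. Write $A^{-s}$ for the list $A$ without its last $s$ goods; it is empty if $|A|\le s$. An allocation, meaning a partition of $M$ into $n$ possibly empty lists $A_1,\dots,A_n$, is *certified EF1* if

$$u(A_j^{-1})\le u(A_i)\qquad\text{for all }i,j.$$

Thus it is envy-free up to one good (EF1), and the last good of each list is an explicit witness. This notion is called 1-witness EF1 in [12] and strong EF1 in [4].

Put $L=\lceil\log_2(m/n)\rceil+2$. Then $L=\Theta(\log(m/n))$ for $m\ge2n$, and $L=3$ for $m\le 2n$.

### Previous results

Bu, Li, Liu, Song and Tao [2] introduced the model and found EF1 allocations for identical additive valuations with $O(n^2\log m)$ queries. Yamagata and Sumita [12] improved this to $O(nL\log n)$, allowed monotone valuations, and produced witnesses. To my knowledge, theirs is the best previous bound and the only previous proof of it.

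For $m\ge 2n$, Feige's communication lower bound [6] implies that EF1 requires $\Omega(n\log(m/n))$ queries, even for identical binary additive valuations. The gap of $\log n$ is posed as an open problem in [12].

Later work treats non-identical additive valuations, using $O(n^8\log m)$ comparison queries [10] or $O(n^5\log^2m)$ value queries [5]. Neither result implies the theorems below.

### Results

Our main contribution is a simpler proof of the main theorem of [12].

**Theorem 1** ([12, Theorem 3.1], with witnesses and explicit constants). *For identical monotone valuations, a deterministic algorithm finds a certified EF1 allocation using at most*
$$n-1+\bigl(1+2\lceil\log_2n\rceil\bigr)\,nL$$
*comparison queries.*

We also give a short proof of its companion for additive valuations. The shares are defined in Section 3.

**Theorem 2** ([12, Theorem 4.1]). *If $u$ is additive, twice as many queries suffice to find a certified EF1 allocation in which every agent gets at least half her truncated proportional share, and hence at least half her maximin share.*

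The third result is new. It is not used in the proofs of the first two.

**Theorem 3.** *The allocations of Theorems 1 and 2 can be found deterministically with $O(nL)$ comparison queries. For $m\ge2n$ this is optimal up to a constant factor.*

No proof below relies on a cited result.

## 2. Proof of Theorem 1

A list is *poorest* if it has minimum value among the $n$ current lists.

> **Algorithm.** Start from any allocation, and let $k=\lceil\log_2m\rceil$. For $s=2^{k-1},\dots,4,2,1$, perform the following round.
>
> **Cut.** Let $Z$ be a copy of a poorest list. For each list $A$ with more than $s$ goods, compare $A^{-s}$ with $Z$. If the answer is "$u(A^{-s})\ge u(Z)$", cut off the last $s$ goods of $A$ as one block.
>
> **Deal.** Append the blocks one at a time, each to a currently poorest list.

**Correctness.** Call the lists *$s$-fair* if $u(A_j^{-s})\le u(A_i)$ for all $i,j$. Every allocation is $2^k$-fair, and $1$-fair means certified EF1. So it suffices to show that round $s$ turns $2s$-fair lists into $s$-fair lists.

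After Cut, every list $B$ satisfies

$$u(B^{-s})\le u(Z)\le u(B).\tag{1}$$

Indeed, if $B=A^{-s}$ is the result of a cut, the right inequality is the query's answer. The left one follows from $2s$-fairness, because $B^{-s}=A^{-2s}$. If $B$ was not cut, the right inequality holds by the choice of $Z$. The left one is the query's answer, or else $B^{-s}$ is empty.

By (1), the lists are $s$-fair after Cut. Each step of Deal keeps them so: no list loses value, and the recipient without its last $s$ goods is the previous poorest list.

**Queries.** Keep the lists at the leaves of a balanced binary tree in which each node records a poorest list below it. Building the tree takes $n-1$ queries. Updating it after one list changes takes at most $\lceil\log_2n\rceil$.

At the start of round $s$, at most $\min(n,m/s)$ lists have more than $s$ goods. Each of them causes one comparison with $Z$ and at most two updates. Exactly $\lceil\log_2(m/n)\rceil$ rounds have $s<m/n$, and the other rounds contribute a geometric series. Hence

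$$\sum_s\min(n,m/s)\le n\lceil\log_2(m/n)\rceil+n\left(1+\tfrac12+\tfrac14+\cdots\right)=nL.$$

This gives the stated bound. ∎

### What is simpler

The idea of halving the scale while maintaining witnesses is due to Yamagata and Sumita. Giving the next item to a poorest agent is classical [8, 11].

The proof in [12] interleaves taking goods with giving them away, so its threshold moves during the repair. It keeps the bundles sorted and marks those already repaired. It uses two transfer procedures with different marking rules, inside a recursion that contracts and expands goods. The analysis takes eight lemmas and a claim.

Here all cuts are made against one fixed threshold. This restores fairness *before any good is handed out*, and the repair argument reduces to (1). There is no marking, sorting, contracted instance or separate base-case algorithm. Ties need no special treatment, because only weak inequalities occur.

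## 3. Proof of Theorem 2: run, reverse, run again

Let $u$ be additive. The *truncated proportional share* (TPS) [1] is the largest $\tau\ge0$ such that

$$\sum_{g\in M}\min(u(g),\tau)\ge n\tau.\tag{2}$$

The *maximin share* is the largest possible value of a poorest bundle in an allocation. It satisfies (2), since each bundle of an optimal allocation contributes at least that share to the sum. So it is at most the TPS.

Run the algorithm. Let $\mu_0$ be the minimum value of a list, and let $W$ be the set of last goods. Every good outside $W$ lies in some $A_j^{-1}$, so it is worth at most $\mu_0$.

Now **reverse every list and run the algorithm again**, starting from this allocation. Let $\mu$ be the final minimum value. By (1), no round lowers the minimum, so $\mu\ge\mu_0$. Cut never removes the first good of a list, so the goods of $W$ stay first in their lists.

Consequently, a final list with at least two goods ends in a good outside $W$. By certified EF1, such a list is worth at most $\mu+\mu_0\le2\mu$.

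Suppose $\tau>2\mu$. Each list is a singleton or is worth at most $2\mu$, so it contributes at most $\tau$ to the sum in (2). A poorest list contributes at most $\mu<\tau$. Thus (2) fails, and the TPS is at most $2\mu$. ∎

For comparison, [12] uses a run with $2n+1$ agents, an auxiliary allocation of the witnesses that is envy-free up to any good, and a further "protected" version of the scaling algorithm.

## 4. Removing the logarithmic factor

This section is needed only for Theorem 3. Deal need not find an exactly poorest list for every block. The following property is enough.

> **(D)** Every block is appended to some list, and the part of that list in front of the block is worth at most the minimum list value at the end of Deal.

Under (D), a list that receives a block satisfies the $s$-fairness condition because of its last block. The other lists satisfy it by (1). No round lowers the minimum, and first goods never move, so Section 3 also remains valid.

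We achieve (D) by dealing in batches and taking back the excess. Using larger batches higher in a tree, at the price of a bounded number of errors, is an idea from Frederickson's heap selection [7] and Chazelle's soft heap [3]; see also [9].

### The tree

Let $N=4^H$ be the least power of four that is at least $n$, so $N<4n$. Place the lists at $n$ leaves of a complete $4$-ary tree of height $H$, and delete nodes with no list below them. Leaves have height $0$, and there are at most $N/4^h$ nodes of height $h$.

Each node records a poorest list below it. The value of that list is the node's *value*. *Refreshing* a node from its children takes at most three queries.

**Lemma.** *Given an up-to-date tree and a pool of $r$ blocks, where $1\le r\le n$, we can achieve (D) and leave the tree up to date using $O(\sqrt{rn})$ queries.*

**Proof.** We make passes $t=0,1,\dots,H$. Each pass feeds the whole pool into the tree and then returns some of those blocks to the pool. The others stay in place for the rest of Deal.

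*Feeding.* In pass $t$, define $\mathrm{Feed}(v)$ as follows.

- If $v$ is a leaf, move one block from the pool to the end of its list.
- Otherwise, call Feed on the child containing the recorded poorest list of $v$, and then refresh $v$. If the height of $v$ exceeds $t$ and the pool is still nonempty, do this a second time.

Call $\mathrm{Feed}(\text{root})$ as long as the pool is nonempty. Let $\mu$ be the root's value afterwards.

The *opening value* of a call at $v$ is the value of $v$ when that call begins. Opening values and $\mu$ are values of known sets, so one query compares them. A subcall made by $v$ has opening value equal to the value of $v$ at that moment. Values never decrease during feeding, so every call at the root has opening value at most $\mu$.

*Taking back.* Process the internal nodes from top to bottom. At $v$, consider the last call at $v$ that has not been cancelled, if there is one. If it made a second subcall, compare that subcall's opening value with $\mu$. If the answer is "$\ge\mu$", cancel the subcall and all calls nested in it, and return their blocks to the pool. Finally, refresh from bottom to top all internal nodes visited by Feed in this pass.

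*Correctness.* We check two facts.

**(a) Every list is still worth at least $\mu$.** This holds when feeding ends. Since we work from the top down, a cancellation at $v$ removes a final segment, in time order, of the surviving placements below $v$. It therefore restores the lists below $v$ to their state when the cancelled subcall began. At that moment each was worth at least the subcall's opening value, which is at least $\mu$.

**(b) Every surviving call has opening value at most $\mu$.** This holds at the root. Suppose it holds at $v$, and let $C$ be the last surviving call at $v$. (If there is none, no call below $v$ survives.) The first subcall of $C$ has the same opening value as $C$. Subcalls of earlier calls at $v$ have opening values no larger. This leaves only the second subcall of $C$, which survives only if the answer was "$\le\mu$". So (b) holds at the children of $v$, and by induction everywhere.

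At the leaves, (b) says that the part in front of each block that stays is worth at most $\mu$. Later passes never remove goods that were in the lists when those passes began. By (a), the final minimum is therefore at least $\mu$, and these blocks satisfy (D). Pass $H$ makes no second subcalls, so it returns nothing and the pool ends empty.

*Queries.* Let $r_t$ be the pool size at the start of pass $t$. In this pass, a call at height $h$ places $2^{\max(0,h-t)}$ blocks, or fewer if the pool runs out.

Only nodes of height $h>t$ cancel subcalls, and each cancels at most one. Hence

$$r_{t+1}\le\sum_{h>t}\frac N{4^h}\,2^{h-1-t}\le\frac{2N}{4^{t+1}}.$$

Since $r_0=r\le N$ and $r_t\le r$, we have for every $t$

$$r_t\le\min\left(r,\frac{2N}{4^t}\right)\le\frac{\sqrt{2rN}}{2^t}.$$

At each height, at most one call is cut short by an empty pool. So the number of calls in pass $t$ is at most

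$$\sum_{h=0}^H\left(\frac{r_t}{2^{\max(0,h-t)}}+1\right)\le(t+2)r_t+H+1.$$

Each call accounts for $O(1)$ queries, including those for taking back and for the final refresh. Since $\sum_t(t+2)2^{-t}$ converges, the total is $O(\sqrt{rN}+(H+1)^2)$. This is $O(\sqrt{rn})$, because $2^H=\sqrt N<2\sqrt n$. ∎

### Proof of Theorem 3

Build the $4$-ary tree with $O(n)$ queries. In round $s$, Cut makes at most $\min(n,m/s)$ comparisons with $Z$ and produces $r\le\min(n,m/s)$ blocks.

After all cuts, refresh the ancestors of the shortened lists from bottom to top. At height $h$ there are at most $\min(r,N/4^h)\le\sqrt{rN}/2^h$ of them, so this takes $O(\sqrt{rn})$ queries. Then deal the blocks, if any, using the lemma.

The round costs $O\bigl(\sqrt{n\min(n,m/s)}\bigr)$ queries. Splitting the sum at $s=m/n$ as before gives

$$\sum_s\sqrt{n\min(n,m/s)}\le n\lceil\log_2(m/n)\rceil+n\sum_{i\ge0}2^{-i/2}=O(nL).$$

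Running the algorithm twice, as in Section 3, gives the additive guarantee.

Optimality follows from [6]. For certified allocations it also has a direct proof. For each set $S$ of $n-1$ goods, consider the valuation $u(X)=|X\cap S|$. Some list has value $0$, so in a certified EF1 allocation every good of $S$ must be last in its list. One output is therefore correct for at most $n$ sets $S$.

A deterministic algorithm making at most $q$ queries has at most $2^q$ possible outputs. Hence

$$2^q\ge\frac1n\binom m{n-1}=\prod_{i=0}^{n-2}\frac{m-i}{n-i}\ge\left(\frac mn\right)^{n-1},$$

and $q\ge(n-1)\log_2(m/n)$. ∎

**Remark.** Appendix A of [12] proves an $\Omega(n\log n)$ lower bound for a repair task in which every bundle must receive exactly one new good. There is no conflict with the lemma, because (D) allows a list to receive several blocks or none.
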